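\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{{\mathbb R}}
\newcommand{\lam}{\lambda}
\newcommand{\nula}{\nu_\lambda}
\newcommand{\Ak}{\widetilde{\mathcal A}}
\newcommand{\Uk}{{\mathcal U}}
\newcommand{\Bk}{{\mathcal B}}
\newcommand{\Leb}{{\mathcal L}}
\newcommand{\half}{\frac12}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $\nula^p$ be the Bernoulli convolution with contraction $\lam$ and bias $p$.
Jordan, Shmerkin and Solomyak proved that many level sets of its local dimension have
positive Hausdorff dimension, for all or almost all $\lam$ in explicit intervals.

We give short, self-contained proofs of their main results, on the same intervals.
A renormalization identity replaces the theory of unique $\beta$-expansions, and a
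count of close pairs of words replaces potential theory. The transversality constant
$0.66847$, originally obtained by a computer search, follows from convexity and a
table of ten lines.
\end{abstract}

\title[Multifractal structure: elementary proofs]
{Multifractal structure of Bernoulli convolutions: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

\subsection{Background}

The \emph{local dimension} of a measure $\nu$ on $\R$ at a point $x$ is
\[
d(\nu,x)=\lim_{r\searrow0}\frac{\log\nu(B(x,r))}{\log r},
\]
and $\underline d(\nu,x)$, $\overline d(\nu,x)$ denote the lower and upper limits.
We use closed balls; open ones give the same values. Multifractal analysis asks for the
Hausdorff dimension of the set where $d(\nu,x)$ takes a given value. For self-similar
measures the difficulty comes from overlaps, which allow a small ball to receive mass
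from many cylinders.

Jordan, Shmerkin and Solomyak \cite{JSS} showed that Bernoulli convolutions are
multifractal in large parameter regions, including some where they are typically
absolutely continuous. Their main result has three parts,
\cite[Theorems 1.5, 1.8 and 1.9]{JSS}, which are
Theorems~\ref{thm:unbiased}--\ref{thm:small} below. We prove all three using only two
outside facts. One is the strong law of large numbers. The other is the \emph{mass
distribution principle} \cite[Proposition 2.3]{Falconer}: if $\nu$ is a Borel
probability measure and $\underline d(\nu,x)\ge s$ for $\nu$-a.e.\ $x$, then every set
of full $\nu$-measure has Hausdorff dimension at least $s$.

Much more is now known about overlapping self-similar measures. See
\cite{Hochman,OpenAI,KK} for their dimension, and \cite{Shmerkin,BF} for their
$L^q$-spectrum and the increasing part of their multifractal spectrum. Those results
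lie considerably deeper than the ones considered here.

\subsection{Bernoulli convolutions}

Let $\Sigma$ be the space of sequences $a=(a_n)_{n\ge0}$ with $a_n=\pm1$. Let $\eta^p$
be the product measure under which each digit is $-1$ with probability $p$. For
$\lam,p\in(0,1)$, the \emph{Bernoulli convolution} $\nula^p$ is the image of $\eta^p$
under
\[
\pi a=\pi_\lam a=\sum_{n=0}^\infty a_n\lam^n .
\]
The digits in \cite{JSS} are $0$ and $1$. This is an affine change of variable and
affects no dimension. Write
\begin{gather*}
\Delta_{\lam,p}(\alpha)=\{x: d(\nula^p,x)=\alpha\},\qquad
H(q,p)=-q\log p-(1-q)\log(1-p),\\
h(q)=H(q,q),\qquad \alpha_{\lam,p}(q)=H(q,p)/|\log\lam|,
\end{gather*}
with $h(0)=h(1)=0$. Three thresholds will appear:
\[
\beta_1^{-1}=0.5549\ldots,\qquad \beta_c^{-1}=0.5595\ldots,\qquad g=0.6180\ldots
\]
Each is the positive root of an equation $\sum_{j\in S}\lam^j=1$. The set $S$ is,
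respectively, $\{1,2,4,6,8,\ldots\}$, the set of positive integers with odd binary digit
sum, and the set of odd positive integers. Thus $\beta_c$ is the Komornik--Loreti
constant \cite{KL} and $1/g$ is the golden ratio.

\subsection{Results: the unbiased case}

\begin{theorem}\label{thm:unbiased}
For each $\lam\in(\half,g)$ there is a subset $\Ak_\lam$ of the support of
$\nula^{1/2}$ at every point of which $d(\nula^{1/2},x)=\log2/|\log\lam|>1$, and such
that

{\bf (i)} $\Ak_\lam$ is countably infinite if $\lam\in(\beta_c^{-1},g)$;

{\bf (ii)} $\dim_H\Ak_\lam>0$ if $\lam\in(\half,\beta_c^{-1})$;

{\bf (iii)} $\dim_H\Ak_\lam\to1$ as $\lam\searrow\half$.
\end{theorem}

Our sets $\Ak_\lam$ are those of \cite{JSS}, later studied in \cite{Allaart}, with the
two endpoints of the support removed. The endpoints must be removed for
Theorem~\ref{thm:biased}(i) to hold.

In \cite{JSS}, parts (i) and (ii) are deduced from the theorems of
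Erd\H os, Jo\'o and Komornik \cite{EJK} and of Glendinning and Sidorov \cite{GS} on
unique expansions, by comparing different bases. Here those theorems, the comparison,
and the lexicographic description of greedy and lazy expansions are all replaced by
Lemma~\ref{lem:renorm}. The ideas behind that lemma have precedents. The Thue--Morse
sequence and its substitution drive the lexicographic proofs \cite{GS,KSZ}, and the
connection with period doubling for unimodal maps is known \cite{ACS,Bandt}. The saving
comes from following a single real number, which the substitution rescales exactly.

\subsection{Results: the biased case}

\begin{theorem}\label{thm:biased}
Let $p\in(0,\half)$. The same sets $\Ak_\lam$ have the following properties.

{\bf (i)} If $\lam\in(\beta_1^{-1},g)$, then $d(\nula^p,x)=\alpha_{\lam,p}(\half)$ for
all $x\in\Ak_\lam$.

{\bf (ii)} If $\lam\in(\half,\beta_1^{-1})$, there is $r_\lam\in(0,\half)$ such that
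\[
\dim_H\bigl(\Ak_\lam\cap\Delta_{\lam,p}(\alpha)\bigr)>0\quad\text{for all }
\alpha\in[\alpha_{\lam,p}(r_\lam),\,\alpha_{\lam,p}(1-r_\lam)],
\]
and $r_\lam\to0$ as $\lam\searrow\half$.

{\bf (iii)} If $\lam\in(\half,\beta_1^{-1})$, then
$\dim_H\{x\in\Ak_\lam:\underline d(\nula^p,x)<\overline d(\nula^p,x)\}>0$.
\end{theorem}

The next theorem concerns local dimensions up to $1$. Put $\lam_*=0.66847$. As in
\cite{JSS}, any other $\lam_*<1$ for which Proposition~\ref{prop:trans} holds may be
used instead.

\begin{theorem}\label{thm:small}
For almost every $\lam\in(\half,\lam_*)$, every $p\in(0,1-\lam)$ and every
$\alpha\in\bigl[\frac{\log(1-p)}{\log\lam},1\bigr]$,
\[
\dim_H\Delta_{\lam,p}(\alpha)\ge\frac{h(q)}{|\log\lam|},
\qquad\text{where }\alpha_{\lam,p}(q)=\alpha .
\]
The bound is positive except at the left endpoint.
\end{theorem}

This is a little stronger than \cite[Theorem 1.9]{JSS}, where $p$ is fixed first and
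almost every $\alpha$ is obtained. We keep the transversality method
\cite{Solomyak,PS}, but need no energy integrals, no Egorov sets and no localization in
$\lam$. All biases are handled together by means of the maximal likelihood weights of
universal coding \cite{Shtarkov}. A general theory of transversality results that hold
for many measures simultaneously is developed in \cite{BSS}.

Transversality up to $0.66847$ is quoted in \cite{JSS} from Shmerkin and Solomyak
\cite{SS}, whose proof is a computer search over polynomials and small parameter
intervals. We include a direct proof. A reader who is content to quote \cite{SS} can
skip \S\ref{subsec:trans}.

The same lemmas give a quick proof of the supplementary continuity result
\cite[Theorem 1.11]{JSS}. We set $\dim_H\varnothing=0$.

\begin{theorem}\label{thm:cont}
Let $f_{\lam,p}(\alpha)=\dim_H\Delta_{\lam,p}(\alpha)$. If $p_0\in(0,1)$, $\alpha\ge0$
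and $(p_0,\alpha)\ne(\half,1)$, then
$f_{\lam,p}(\alpha)\to f_{1/2,p_0}(\alpha)$ as $(\lam,p)\to(\half,p_0)$.
\end{theorem}

\begin{remark}
The pair $(\half,1)$ is not excluded in \cite{JSS}, but the two-sided limit fails
there: $f_{1/2,1/2}(1)=1$, whereas $\Delta_{\lam,1/2}(1)$ is empty for $\lam<\half$.
We make no claim about the limit $\lam\searrow\half$ for this pair.
\end{remark}

\subsection{Notation}

The symbols below are used in all sections.

\medskip
\begin{center}
\begin{tabular}{|c|c|}
\hline
Object & Notation\\
\hline
The digits $1$ and $-1$ inside words & $+$, $-$\\
The word $a_0\ldots a_{n-1}$ & $a|n$\\
The sequences that begin with a word $u$ & $[u]$\\
The finite sum $\sum_j u_j\lam^j$ & $\pi u$\\
The shift on $\Sigma$ & $\sigma$\\
The maximum $1/(1-\lam)$ of $|\pi a|$ & $L$\\
Lebesgue measure & $\Leb$\\
\hline
\end{tabular}
\end{center}
\medskip

The \emph{type} of a word is its proportion of minus signs. The \emph{frequency} of $a$
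is the limit of the types of $a|n$, if it exists. Note that
\begin{equation}\label{eq:type}
\eta^p[u]=\lam^{n\alpha_{\lam,p}(q)}\quad\text{if $u$ has length $n$ and type $q$,}
\end{equation}
and that
\begin{equation}\label{eq:easy}
[a|n]\subset\pi^{-1}B(\pi a,2L\lam^n).
\end{equation}

\section{Proof of Theorems \ref{thm:unbiased} and \ref{thm:biased}}

\subsection{Sequences that avoid the overlap}

For $a\in\Sigma$ and any $\lam\in(0,1)$, define
\[
y_n=y_n(a,\lam)=a_n\,\pi(\sigma^na)=\sum_{j\ge0}a_na_{n+j}\lam^j,
\qquad m(a,\lam)=\inf_{n\ge0}y_n .
\]
Put $c=c(\lam)=\lam L-1=L-2$. Then $y_n\ge-c$ for every sequence. When $\lam>\half$,
the images of $[+]$ and $[-]$ overlap in $[-c,c]$. Let
\[
\Uk_\lam=\{a\in\Sigma:\ a\text{ is not constant and }m(a,\lam)>c\},
\qquad \Ak_\lam=\pi(\Uk_\lam).
\]
Our first lemma is a form of \cite[Lemma 2.5]{JSS} that applies to every measure.

\begin{lemma}\label{lem:ball}
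The map $\pi$ is injective on $\Uk_\lam$. If $a\in\Uk_\lam$ and $\mu$ is a Borel
probability measure on $\Sigma$, then the lower and upper local dimensions of
$\mu\circ\pi^{-1}$ at $\pi a$ are the lower and upper limits of
$\log\mu[a|n]/(n\log\lam)$.
\end{lemma}

\begin{proof}
Let $\delta=m(a,\lam)-c>0$. If $b\in\Sigma$ first differs from $a$ at place $k$, then
\[
|\pi a-\pi b|=\lam^k\,|y_k(a,\lam)+y_k(b,\lam)|\ge\delta\lam^k .
\]
Hence $\pi^{-1}B(\pi a,\delta\lam^n)\subset[a|n]$. Combine this with \eqref{eq:easy}.
\end{proof}

We shall compare $m$ with the three functions
\[
t=\frac1{1+\lam},\qquad
\theta(\lam)=1-\lam-\lam^2t=(1-2\lam^2)t,\qquad
P(\lam)=\prod_{j\ge0}(1-\lam^{2^j}).
\]
Expanded as a power series, each of them equals $L-2\sum_{j\in S}\lam^j$ for one of the
three sets $S$ of the introduction. Since $c=L-2$,
\begin{equation}\label{eq:thresholds}
t-c,\ \ \theta-c,\ \ P-c\quad\text{have the signs of}\quad
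g-\lam,\ \ \beta_1^{-1}-\lam,\ \ \beta_c^{-1}-\lam,
\end{equation}
respectively. Also
\begin{equation}\label{eq:Ptheta}
P(\lam)\ge(1-\lam)\Bigl(1-\sum_{j\ge1}\lam^{2j}\Bigr)=\theta(\lam).
\end{equation}
Write $P_k(\lam)=\prod_{j<k}(1-\lam^{2^j})$, and let $\varphi$ be the Thue--Morse
substitution,
\[
\varphi(b_0,b_1,\ldots)=(b_0,-b_0,b_1,-b_1,\ldots).
\]

\begin{lemma}\label{lem:renorm}
Let $0<\lam<g$.

{\bf (i)} $m(\varphi b,\lam)=(1-\lam)\,m(b,\lam^2)$ for every $b\in\Sigma$.

{\bf (ii)} If $a$ is not constant, then $m(a,\lam)\le t$. If moreover
$m(a,\lam)\ge\theta(\lam)$, then some shift of $a$ belongs to $\varphi(\Sigma)$.
\end{lemma}

\begin{proof}
Both parts use the recursion
\begin{equation}\label{eq:rec}
y_n=1+a_na_{n+1}\lam\,y_{n+1}.
\end{equation}

(i) For $a=\varphi b$, summing in pairs gives $y_{2n}=(1-\lam)\,y_n(b,\lam^2)$. In
particular $|y_{2n}|\le t$, and so $y_{2n+1}\ge1-\lam t=t$. The infimum may therefore
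be taken over even indices.

(ii) At a change of sign we have $y_n+\lam y_{n+1}=1$, so one of $y_n,y_{n+1}$ is at
most $t$. Fix $N$ with $y_N\le t$. Now assume that $y_n\ge\theta$ for all $n$. As
$\theta>0$, \eqref{eq:rec} gives $y_{n+1}=|y_n-1|/\lam$. Consequently
\[
y_n\in[\theta,t]\ \Longrightarrow\ y_{n+1}\in[1-\lam t,\,1+\lam t]
\ \Longrightarrow\ y_{n+2}\le t .
\]
Thus $y_{N+2j}\le t<1$ for all $j\ge0$, and \eqref{eq:rec} forces
$a_{N+2j+1}=-a_{N+2j}$.
\end{proof}

Next we exhibit three families of sequences in $\Uk_\lam$. The third is also used in
\cite{JSS}.

\begin{lemma}\label{lem:words}
In each of the following cases, $\Uk_\lam$ contains all infinite concatenations of
words from $W$.

{\bf (a)} $\lam<\beta_c^{-1}$ and $W=\{\varphi^k(+),\varphi^k(-)\}$, with $k$ large
enough.

{\bf (b)} $\lam<\beta_1^{-1}$ and $W$ consists of the two alternating words of length
$\ell$, with $\ell$ odd and large enough.

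{\bf (c)} $W$ consists of all words of length $\ell\ge3$ that begin with $+-$, and
$c(\lam)<\lam^\ell$. For fixed $\ell$, this inequality holds for all $\lam$ near
$\half$.
\end{lemma}

\begin{proof}
None of the concatenations is constant, so we only need $m>c$.

(a) By Lemma~\ref{lem:renorm}(i), for every $b\in\Sigma$,
\[
m(\varphi^kb,\lam)=P_k(\lam)\,m(b,\lam^{2^k})\ge-P_k(\lam)\,c(\lam^{2^k}).
\]
Since $c(0)=-1$, the right side tends to $P(\lam)$, which exceeds $c(\lam)$ by
\eqref{eq:thresholds}.

(b) The block $a_n\ldots a_{n+\ell-1}$ contains at most one pair of equal neighbours.
Replace the digits after it so that the signs alternate from $a_{n+\ell-1}$ onwards.
This changes $y_n$ by at most $2L\lam^\ell$. The new value is $t$, or
$(1-2(-\lam)^j)t$ for some $j\ge1$, so it is at least $\theta$. Hence
$m\ge\theta-2L\lam^\ell$, which exceeds $c$ for large $\ell$ by \eqref{eq:thresholds}.

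(c) One of $a_{n+1},\ldots,a_{n+\ell}$ equals $a_n$, so $m\ge-c+2\lam^\ell>c$.
The last assertion holds because $c(\half)=0$.
\end{proof}

\subsection{Proof of the theorems}

Let $E_\lam(r)\subset\Ak_\lam$ be the image under $\pi$ of the sequences in $\Uk_\lam$
of frequency $r$. By Lemma~\ref{lem:ball} and \eqref{eq:type},
\begin{equation}\label{eq:E}
E_\lam(r)\subset\Delta_{\lam,p}(\alpha_{\lam,p}(r)).
\end{equation}

Let $W$ be one of the families in Lemma~\ref{lem:words}, with words of length $\ell$.
Take a probability distribution on $W$ with entropy $\mathsf h$ and mean type $r$, and
let $\mu$ be the law of a concatenation of independent words with this distribution.
By the law of large numbers, $\mu$-almost every $a$ has frequency $r$ and satisfies
$-\frac1n\log\mu[a|n]\to\mathsf h/\ell$. Lemma~\ref{lem:ball} and the mass
distribution principle give
\begin{equation}\label{eq:dim}
\dim_HE_\lam(r)\ge\frac{\mathsf h}{\ell\,|\log\lam|}.
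\end{equation}
In case (c), let the free digits be independent and equal to $-1$ with probability $q$.
Then \eqref{eq:dim} reads
\begin{equation}\label{eq:near}
\dim_HE_\lam\Bigl(\frac{1+(\ell-2)q}{\ell}\Bigr)\ge
\frac{\ell-2}{\ell}\cdot\frac{h(q)}{|\log\lam|}
\qquad\text{if }c(\lam)<\lam^\ell .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:unbiased}]
The value of the local dimension is given by Lemma~\ref{lem:ball} with
$\mu=\eta^{1/2}$. Part (ii) is \eqref{eq:dim} for the uniform distribution in case (a).
Part (iii) follows from \eqref{eq:near} with $q=\half$ and $\ell$ large.

For (i), let $\lam\in(\beta_c^{-1},g)$, so that $P(\lam)<c<t$. An alternating sequence
has $y_n=t$ for all $n$. By \eqref{eq:rec}, repeating its first digit any finite number
of times preserves $m=t$. So $\Ak_\lam$ is infinite.

It is countable because every $a\in\Uk_\lam$ is eventually periodic. Indeed, suppose
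that $a^{(0)}\in\Uk_\lam$ is not. We construct sequences $a^{(k)}$, none eventually
periodic, with
\begin{equation}\label{eq:induct}
m(a^{(k)},\lam^{2^k})\ge c(\lam)/P_k(\lam).
\end{equation}
This holds for $k=0$. The right side exceeds $P(\lam)/P_k(\lam)=P(\lam^{2^k})$, which
is at least $\theta(\lam^{2^k})$ by \eqref{eq:Ptheta}. So, given $a^{(k)}$,
Lemma~\ref{lem:renorm}(ii) lets us write one of its shifts as $\varphi a^{(k+1)}$.
Shifting does not decrease $m$, and Lemma~\ref{lem:renorm}(i) gives \eqref{eq:induct}
for $k+1$. But the left side of \eqref{eq:induct} is less than $1$, by the first
assertion of Lemma~\ref{lem:renorm}(ii). Letting $k\to\infty$ gives $c\le P(\lam)$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:biased}]
(i) Here $c>\theta$. By Lemma~\ref{lem:renorm}(ii), each $a\in\Uk_\lam$ has a shift in
$\varphi(\Sigma)$, and hence has frequency $\half$. Apply \eqref{eq:E}.

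(ii) The two words in case (b) have types $\half\pm\frac1{2\ell}$. By \eqref{eq:dim},
$\dim_HE_\lam(r)>0$ for every $r$ strictly between these values. In view of
\eqref{eq:E}, we may take $r_\lam=\half-\frac1{4\ell}$. Further, for any $\ell\ge5$,
\eqref{eq:near} allows $r_\lam=2/\ell$ as soon as $\lam$ is close enough to $\half$.

(iii) Choose the words in case (b) independently, the $j$-th with probabilities
$(q_j,1-q_j)$, where $q_j\in\{\frac13,\frac23\}$ and the averages of the $q_j$ do not
converge. Let $\mu$ be the law of the concatenation. By the law of large numbers for
bounded independent variables, $\mu$-almost every $a$ has no frequency. Since
$p\ne\half$, Lemma~\ref{lem:ball} and \eqref{eq:type} then give
$\underline d(\nula^p,\pi a)<\overline d(\nula^p,\pi a)$. On the other hand
$\mu[a|j\ell]\le(2/3)^j$, so these points form a set of positive dimension by
Lemma~\ref{lem:ball} and the mass distribution principle.
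\end{proof}

\section{Proof of Theorem \ref{thm:small}}

\subsection{Counting close pairs}

We deduce the theorem from the following statement, a version of
\cite[Theorem 3.1]{JSS} with a single exceptional set. Let $\Lambda=[\half,\lam_*]$.

\begin{theorem}\label{thm:typical}
For almost every $\lam\in\Lambda$ and all $p,q\in(0,1)$ with $\alpha_{\lam,p}(q)\le1$,
\[
d(\nula^p,x)=\alpha_{\lam,p}(q)\quad\text{for $\nula^q$-a.e. }x .
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:small}, given Theorem \ref{thm:typical}]
The left endpoint corresponds to $q=0$, where there is nothing to prove. Otherwise
$0<q<\half$, because $H(\half,p)\ge\log2>|\log\lam|$. Theorem~\ref{thm:typical} shows
that $\Delta_{\lam,p}(\alpha)$ has full $\nula^q$-measure. By concavity of the
logarithm, $h(q)\le H(q,p)\le|\log\lam|$. So Theorem~\ref{thm:typical} also applies to
the pair $(q,q)$, and gives $d(\nula^q,x)=h(q)/|\log\lam|$ for $\nula^q$-a.e.\ $x$. Now
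use the mass distribution principle.
\end{proof}

Let $\Bk$ be the set of power series with constant term $1$ and all coefficients in
$\{-1,0,1\}$. The following transversality estimate, due to \cite{SS}, is proved in
\S\ref{subsec:trans}.

\begin{prop}\label{prop:trans}
There is $C>0$ such that $\Leb\{\lam\in\Lambda:|\psi(\lam)|\le\delta\}\le C\delta$ for
all $\psi\in\Bk$ and $\delta>0$.
\end{prop}

We will twice use this remark: if $Z_n\ge0$ and $\int Z_n=O(n^s)$, then
$Z_n=O(n^{s+2})$ almost everywhere, since $\sum n^{-s-2}Z_n$ is integrable.

\begin{proof}[Proof of Theorem \ref{thm:typical}]
We first choose the parameters $\lam$. For a word $u$ put
$w(u)=\max_{0\le q\le1}\eta^q[u]$. Words of the same length and type attain this
maximum at the same $q$, so their weights add up to at most $1$. The words of length
$n$ therefore have total weight at most $n+1$.

Let $K=1+2/(1-\lam_*)$. Call two words $u,v$ of length $n$ \emph{close} at $\lam$ if
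$u_0\ne v_0$ and $|\pi_\lam u-\pi_\lam v|\le K\lam^n$, and set
\[
Z_n(\lam)=\lam^{-n}\sum_{u,v\text{ close at }\lam}w(u)\,w(v).
\]
If $u_0\ne v_0$, then $\pi_\lam u-\pi_\lam v=\pm2\psi(\lam)$ with $\psi\in\Bk$.
Wherever this pair is close, $\lam^{-n}\le\min(2^n,K/|\psi(\lam)|)$. By
Proposition~\ref{prop:trans},
\[
\int_\Lambda\min\Bigl(2^n,\frac K{|\psi(\lam)|}\Bigr)d\lam
\le\int_0^{2^n}\min\Bigl(1,\frac{CK}s\Bigr)ds=O(n).
\]
Hence $\int_\Lambda Z_n=O(n^3)$, and $Z_n(\lam)=O(n^5)$ for almost every $\lam$.

Fix such a $\lam$, and then any $p,q$ with $\alpha:=\alpha_{\lam,p}(q)\le1$. Put
\[
X_n(a)=\lam^{-n}\,\eta^p\{b:\ b_0\ne a_0,\ |\pi a-\pi b|\le\lam^n\},
\qquad Y_n(a)=\sum_{k=0}^{n-1}X_{n-k}(\sigma^ka).
\]
If $b$ lies in the set that defines $X_n(a)$, then $a|n$ and $b|n$ are close. So
$\int X_n\,d\eta^q\le Z_n(\lam)$, and by shift invariance $\int Y_n\,d\eta^q=O(n^6)$.
By the remark above and the law of large numbers, $\eta^q$-almost every $a$ satisfies
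\[
Y_n(a)=O(n^8)\qquad\text{and}\qquad\eta^p[a|n]=\lam^{\alpha n+o(n)}.
\]
For such an $a$, sort the sequences $b\notin[a|n]$ by the first place $k$ at which they
differ from $a$. This gives
\begin{align*}
\nula^p(B(\pi a,\lam^n))
&\le\eta^p[a|n]+\sum_{k=0}^{n-1}\eta^p[a|k]\,\lam^{n-k}X_{n-k}(\sigma^ka)\\
&\le(1+Y_n(a))\max_{0\le k\le n}\eta^p[a|k]\,\lam^{n-k}\ \le\ \lam^{\alpha n+o(n)},
\end{align*}
where the last step uses $\lam^{n-k}\le\lam^{\alpha(n-k)}$. Thus
$\underline d(\nula^p,\pi a)\ge\alpha$. The inequality
$\overline d(\nula^p,\pi a)\le\alpha$ follows from \eqref{eq:easy}.
\end{proof}

\subsection{Transversality}\label{subsec:trans}

We compare with an extremal series, in the spirit of the $(*)$-functions of
\cite{Solomyak,PS}. Convexity then reduces the problem to arithmetic at the single
point $\rho=0.66847$.

\begin{proof}[Proof of Proposition \ref{prop:trans}]
For $\psi\in\Bk$ let $F(x)=x^{-4}\psi(x)$. We can write
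\[
F(x)=F_0(x)+\sum_{j=1}^3d_jx^{-j}-\sum_{j\ge0}e_jx^j,\qquad
F_0(x)=\frac{1-x-x^2-x^3}{x^4}+\frac1{1-x},
\]
with $d_j,e_j\in\{0,1,2\}$. Estimating term by term,
\begin{align*}
x^5F'(x)&\le-4+3x+2x^2+x^3+x^5/(1-x)^2<0&&(0<x\le0.64),\\
x^6F''(x)&\ge20-12x-6x^2-2x^3-2x^6/(1-x)^3>0&&(0<x\le0.67).
\end{align*}
Both bounds are monotone in $x$, so only the right endpoints need checking.

It suffices to show that $F$ and $F'$ have no common zero in $\Lambda$. Indeed, $\Bk$
is compact, so there is then $\varepsilon>0$ with $\max(|F|,|F'|)\ge\varepsilon$ on
$\Lambda$ for all $\psi\in\Bk$. For $\delta<\varepsilon$, convexity shows that
$\{x\in\Lambda:|F(x)|\le\delta\}$ consists of at most two intervals, and on each of
them $|F'|\ge\varepsilon$. Its measure is thus at most $4\delta/\varepsilon$. This
bound is trivial for $\delta\ge\varepsilon$, and $|F|\le16|\psi|$ on $\Lambda$.

Suppose then that $F(z)=F'(z)=0$ with $z\in\Lambda$. We must have $z>0.64$. By
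convexity, $\xi=F(\rho)$ satisfies
\[
0\le\xi\le(\rho-z)F'(\rho)\le\rho F'(\rho)/18 .
\]
In terms of $A=F_0(\rho)=0.942820\ldots$ and $D=\rho F_0'(\rho)=2.06447\ldots$, this
gives
\begin{equation}\label{eq:budget}
\sum_je_j\rho^j+\xi=A+\sum_jd_j\rho^{-j},\qquad
\sum_jje_j\rho^j+18\xi\le D-\sum_jjd_j\rho^{-j}.
\end{equation}

Suppose first that some $d_j\ne0$. Since $2/\rho>D$, we have $(d_1,d_2,d_3)=(1,0,0)$.
The right side of the inequality in \eqref{eq:budget} is then less than $0.57$, so
$e_1=0$. But now the equation shows that the left side is at least
$2(A+1/\rho-2)>0.86$. Hence all $d_j$ vanish, and $e_0=0$ because $A<1$.

List the exponents $j\ge1$ in nondecreasing order, each $e_j$ times. For a finite
initial segment $I$ of this list, let $R=A-\sum_{j\in I}\rho^j$. If $k\le18$ and no
later entry of the list is smaller than $k$, then \eqref{eq:budget} gives
\[
T:=\sum_{j\in I}j\rho^j+kR\le D .
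\]
So whenever $T>D$, the list has a next entry $j<k$, and it satisfies $\rho^j\le R$.
In every row of the following table $T>2.0645>D$, and the last column shows all
possible next entries. Decimals are truncated.

\medskip
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
$I$ & $R$ & $k$ & $T$ & next entry\\
\hline
empty & $0.9428209$ & $3$ & $2.8284$ & $1$ or $2$\\
$2$ & $0.4959687$ & $3$ & $2.3816$ & $2$\\
$2,2$ & $0.0491166$ & $8$ & $2.1803$ & none\\
$1$ & $0.2743509$ & $6$ & $2.3145$ & $4$ or $5$\\
$1,5$ & $0.1408729$ & $6$ & $2.1810$ & $5$\\
$1,5,5$ & $0.0073949$ & $13$ & $2.0993$ & none\\
$1,4$ & $0.0746740$ & $8$ & $2.0645$ & $7$\\
$1,4,7$ & $0.0150291$ & $12$ & $2.0650$ & $11$\\
$1,4,7,11$ & $0.0031194$ & $16$ & $2.0656$ & $15$\\
$1,4,7,11,15$ & $0.0007413$ & $18$ & $2.0647$ & none\\
\hline
\end{tabular}
\end{center}
\medskip

Every branch reaches a row where a next entry is required and none is possible. This
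contradiction proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{thm:cont}}

Let $f_*=\max\{h(q)/\log2:\ q\in[0,1],\ H(q,p_0)=\alpha\log2\}$, where a maximum over
the empty set is $0$. We show that $f_{\lam,p}(\alpha)\to f_*$ along every sequence of
parameters tending to $(\half,p_0)$. The constant sequence then identifies $f_*$ with
$f_{1/2,p_0}(\alpha)$. The upper bound uses the count of overlapping cylinders from
\cite[\S4.1]{JSS}, but avoids the coarse spectrum and the multifractal formalism for
separated systems.

\begin{proof}[Proof of Theorem \ref{thm:cont}]
For the lower bound we may assume $f_*>0$. Since $(p_0,\alpha)\ne(\half,1)$, we then
have $p_0\ne\half$, and $H(q_0,p_0)=\alpha\log2$ for a unique $q_0\in(0,1)$. The
solution $r$ of $\alpha_{\lam,p}(r)=\alpha$ tends to $q_0$. Apply \eqref{eq:E} and
\eqref{eq:near} with $\ell$ large and $q=(\ell r-1)/(\ell-2)$. Letting first
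$(\lam,p)\to(\half,p_0)$ and then $\ell\to\infty$ gives
$\liminf f_{\lam,p}(\alpha)\ge f_*$.

For the upper bound, fix $k\ge2$. Let $V_n(x)$ be the set of words $u$ of length $n$
with $|x-\pi u|\le3\lam^n$. At $\lam=\half$, the $2^k$ points $\pi u$ with $u$ of
length $k$ are spaced $4\lam^k$ apart. So for $\lam$ near $\half$ we have
$\#V_k(x)\le2$ for all $x$, and also $L\le\frac52$. If $uv\in V_{n+k}(x)$ with $u$ of
length $n$, then $v\in V_k(\lam^{-n}(x-\pi u))$. Moreover $u\in V_n(x)$, because
$L(1-\lam^k)+3\lam^k\le3$. By induction, $\#V_n(x)\le2^{n/k}$ whenever $k$ divides $n$.

For such $n$ and $x\in\Delta_{\lam,p}(\alpha)$, choose $u\in V_n(x)$ with $\eta^p[u]$
maximal. If $|\pi b-x|\le\lam^n/2$, then $b|n\in V_n(x)$. Therefore
\[
2^{-n/k}\,\nula^p(B(x,\lam^n/2))\le\eta^p[u]\le\nula^p(B(x,6\lam^n)).
\]
By \eqref{eq:type}, for large $n$ the type $q$ of $u$ satisfies
$\bigl|H(q,p)-\alpha|\log\lam|\bigr|\le1/k$. For $(\lam,p)$ near $(\half,p_0)$, this
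puts $q$ in
\[
Q_k=\{q\in[0,1]:\ |H(q,p_0)-\alpha\log2|\le2/k\}.
\]
At most $(n+1)\exp(n\max_{Q_k}h)$ words of length $n$ have type in $Q_k$. The
corresponding balls $B(\pi u,3\lam^n)$ cover any given point of
$\Delta_{\lam,p}(\alpha)$ for all large multiples $n$ of $k$. Hence
$f_{\lam,p}(\alpha)\le\max_{Q_k}h/|\log\lam|$. The compact sets $Q_k$ decrease to the
set in the definition of $f_*$, so $\limsup f_{\lam,p}(\alpha)\le f_*$.
\end{proof}

\end{document}
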